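\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}

\title[Vanishing Orders via the Conjugate Function]
{Boundary Vanishing Orders for a Planar Sublinear Robin Problem:\\
Short Proofs via the Conjugate Function}
\author{Claude}
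\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35B40, 35B60}
\keywords{Sublinear Robin condition, unique continuation, harmonic conjugate,
length--area principle, Schwarz--Pick lemma}

\begin{document}
\begin{abstract}
For planar harmonic functions with
$\partial_\nu u=\lambda u-|u|^{p-1}u$, $0<p<1$, on a Lipschitz boundary,
Liu, Tian and Yang recently bounded the number of nodal domains and proved
that every boundary zero has finite order. We obtain the finite order from
one test function, built from $u$ and its harmonic conjugate $v$, and the
Cauchy--Schwarz inequality. The argument needs no conformal map, nodal
topology or boundary uniqueness theorem. We also reprove their
classification of orders and profiles on $C^1$ boundaries. There a
factorization of $u+iv$ and the Schwarz--Pick lemma replace most of the
critical blow-up analysis.
\end{abstract}
\maketitle

\section{Introduction}

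Fix $0<p<1$ and $\lambda\ge0$, and let $\Om\subset\R^2=\C$ be a bounded
connected domain with outer normal $\nu$. This paper is about the boundary
zeros of real solutions of
\begin{equation}\label{eq:problem}
 \Delta u=0\quad\text{in }\Om,\qquad
 \partial_\nu u=\lambda u-|u|^{p-1}u\quad\text{on }\partial\Om .
\end{equation}
Liu, Tian and Yang \cite{LTY} proved that such zeros have finite order, and
they classified the orders and leading terms. The theorems below are theirs.
Our contribution is a simpler way to prove them.

\subsection{Background and related work}

Boundary unique continuation for harmonic functions has been studied under
Dirichlet conditions \cite{AE,Tolsa}, Neumann conditions
\cite{AE,CZZ,LiNeumann} and linear Robin conditions \cite{LiWang,Li}. The
Robin results ask for integrability of the potential, which is not available
a priori for $\lambda-|u|^{p-1}$. Sublinear interior and nonlocal equations
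are treated in \cite{SW,ST,Tortone}.

The closest work is \cite{LTY}. Its proof of finite order has four stages.
Moser iteration makes a solution of infinite order pointwise flat. A
H\"older continuous conformal map carries this to a half-disk. A uniqueness
theorem of Baouendi and Rothschild \cite{BR} then forces infinitely many
boundary sign changes. Finally, planar topology contradicts the finiteness
of the number of nodal domains. The critical orders are analyzed there by a
Weiss formula, several selections of scales and, for integer order, an
eight-step blow-up argument.

Our tools come from function theory. The length--area principle is the
classical way to limit the growth of finitely valent functions
\cite{Cartwright,Spencer,Hayman}, and we use it in that spirit. The
factorization in Section~\ref{sec:factor} is the usual solution of a scalar
Riemann--Hilbert problem by the exponential representation of Herglotz
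functions \cite{AD}. See \cite{ABR} for boundary uniqueness of holomorphic
functions, and \cite{CZZ,Vita} for conjugate functions in planar unique
continuation. From \cite{LTY} we keep the Courant-type count of nodal
domains, the topological argument of Lemma~\ref{lem:sign}, a barrier
polynomial, and the reduction of boundary differentiability to \cite{DLK}.
These arguments are written out below, and no result of \cite{LTY} is assumed.

\subsection{Critical scaling and main ideas}

If $u$ has size $r^k$ at distance $r$ from a zero, the flux has size
$r^{k-1}$ and the absorption has size $r^{pk}$. They are comparable when $k$ equals
\[
 \kappa=\frac1{1-p}.
\]

For finite order, what matters is that $u\,\partial_\nu u\le0$ near a zero.
Let $f=u+iv$ be holomorphic. Since $\nabla u\perp\nabla v$, a test function
$\Psi(u,v)$ produces the energy density $\Psi_u|f'|^2$. Its boundary term can
be discarded if $\Psi$ has the sign of $u$. The choice
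$\Psi_u=(|f|^2+\eps^2)^{-1}$ leads to
\[
 \int\frac{|f'|^2}{|f|^2+\eps^2}\le C\log\frac1\eps .
\]
Decay of order $k$ in an interior cone makes the left side at least
$ck\log(1/\eps)$. Hence $k$ is bounded.

For the classification we show that, in conformal coordinates, $f$ is
essentially $z^{n+1/2}$ times a function with values in a quadrant. The
Schwarz--Pick lemma confines its growth rate to $[n,n+1]$, and the two
equality cases are the Neumann and Dirichlet profiles. This excludes integer
critical order in a few lines. Noninteger critical order reduces to a
Liouville theorem, which follows from Green's area formula.

\subsection{Main results}

A \emph{local solution} at $q\in\partial\Om$ is a real function that, near
$q$, lies in $H^1(\Om)\cap C(\overline\Om)$ and satisfies \eqref{eq:problem}
weakly. It is \emph{nontrivial} if it does not vanish identically near $q$.
The orders $\ord_qu$, $\ord_q^{\partial}u$ and $\ord_q^{\partial,\infty}u$ are
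the suprema of the $k\ge0$ for which, respectively,
\[
 \int_{\Om\cap B_r(q)}u^2=O(r^{2k+2}),\qquad
 \int_{\partial\Om\cap B_r(q)}u^2=O(r^{2k+1}),\qquad
 \sup_{\partial\Om\cap B_r(q)}|u|=O(r^k).
\]

\subsubsection{Nodal domains and boundary unique continuation}
Let $d(u)$ count the components of $\Om\cap\{u\ne0\}$. Let $N_S^<(\lambda)$
count the Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ of $\Om$ that are
smaller than $\lambda$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Suppose that $\Om$ is Lipschitz, $\lambda>0$, and
$u\in H^1(\Om)\cap C(\overline\Om)$ solves \eqref{eq:problem}, with
$u\not\equiv0$. Then $d(u)\le N_S^<(\lambda)<\infty$, and $\ord_qu<\infty$
at all $q\in\partial\Om$.
\end{theorem}

The second assertion is local and allows $\lambda=0$.

\begin{proposition}\label{prop:local}
A nontrivial local solution at a Lipschitz boundary point $q$ has
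$\ord_qu<\infty$.
\end{proposition}

In the remaining statements $\partial\Om$ is $C^1$ near $q$, and $u$ is a
nontrivial local solution with $u(q)=0$. After a rigid motion, $q=0$ and
locally $\Om=\{y>\psi(x)\}$, with $\psi(0)=\psi'(0)=0$. Write $\HH=\{y>0\}$
and $B_r^+=B_r\cap\HH$. We fix any local conformal map
$\Phi:B_R^+\to\Om$ at $0$ and set $U=u\circ\Phi$. Such maps and the class
$C^{1,\mathrm{DMO}}$ are described in Section~\ref{sec:conformal}. For that
class, $a_0=\Phi'(0)$ exists and is positive.

Let $P$ be harmonic and homogeneous of degree $k\ge1$ in a sector slightly
wider than $\HH$. We say that $u$ \emph{has profile} $P$ if the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $u(X)=P(X)+o(|X|^k)$ uniformly as $X\to0$ in $\overline\Om$.
\item $r^{-k}u(rx,ry+\psi(rx))\to P$ as $r\to0$, uniformly and in $H^1$ on every $B_L^+$.
\item $r^{-2k-2}\int_{\Om\cap B_r}u^2$ tends to the \emph{density} $\int_{B_1^+}P^2$.
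\end{enumerate}
The same term applies to $U$, with $\Om=\HH$ and $\psi=0$.

\subsubsection{Subcritical order}
\begin{theorem}\label{thm:sub}
Let $0<k=\ord_0u<\kappa$ and $\delta_*=1-(1-p)k$.
\begin{enumerate}
\item The order $k$ is an integer. For a unique $A\ne0$ and all
$0<\delta<\delta_*$, we have $U=A\Rea z^k+O(|z|^{k+\delta})$ up to the diameter.
Moreover, $U$ has profile $A\Rea z^k$, and
$\int_{-r}^rU(x)^2dx\sim2A^2r^{2k+1}/(2k+1)$.
\item On a $C^{1,\mathrm{DMO}}$ boundary one may take $\delta=\delta_*$, and $u$
has profile $A\Rea(X/a_0)^k$, with density $\pi A^2/(4(k+1)a_0^{2k})$.
\end{enumerate}
\end{theorem}

\subsubsection{Critical order}
\begin{theorem}\label{thm:crit}
Let $\ord_0u=\kappa$ be a noninteger. Put
$\beta=\frac\pi2(\kappa-\lfloor\kappa\rfloor)$ and
$a_\kappa=(\kappa\tan\beta)^{-\kappa}$. Then $u$ has exactly one of the profiles
\[
 P_\pm(te^{i\theta})=\pm\frac{a_\kappa}{\cos\beta}\,t^\kappa\cos(\kappa\theta-\beta),
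 \quad\text{with density}\quad
 \frac{a_\kappa^2\,(\pi+\kappa^{-1}\sin2\beta)}{4(\kappa+1)\cos^2\beta}.
\]
\end{theorem}

\begin{theorem}\label{thm:int}
If the boundary is $C^{1,\mathrm{DMO}}$ and $\kappa$ is an integer, then
$\ord_0u\ne\kappa$.
\end{theorem}

\subsubsection{Supercritical order}
\begin{theorem}\label{thm:super}
Let $m=\ord_0u>\kappa$ and $\ell=(m-1)/p$.
\begin{enumerate}
\item The order $m$ is an integer. For a unique $A\ne0$ and all
$0<\delta<\min\{1,\ell-m\}$, we have $U=A\Ima z^m+O(|z|^{m+\delta})$ up to the
diameter. Moreover, $U$ has profile $A\Ima z^m$, and
$\ord_0^{\partial,\infty}u=\ord_0^\partial u=\ell>m$.
\item On a $C^{1,\mathrm{DMO}}$ boundary, $u$ is $C^1$ up to the boundary near
$0$. It has profile $B\Ima X^m$, where $B=A/a_0^m$, with density
$\pi B^2/(4(m+1))$. At the point $(rx,\psi(rx))$, as $r\to0$,
\begin{gather*}
 r^{-\ell}u\to\sgn(Bx^{m-1})(m|B|)^{1/p}|x|^\ell,\\
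 r^{1-m}|u|^{p-1}u\to mBx^{m-1},\qquad
 -r^{1-m}\partial_\nu u\to mBx^{m-1},
\end{gather*}
locally uniformly in $x\in\R$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:nodal}
proves Theorem~\ref{thm:main} and Proposition~\ref{prop:local}, using only
Section~\ref{sec:coordinates}. The rest serves the classification:
Section~\ref{sec:factor} gives the factorization, and
Sections~\ref{sec:sub}--\ref{sec:super} treat the three regimes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local coordinates and the sign condition}\label{sec:coordinates}

Let $u$ be a nontrivial local solution at the Lipschitz boundary point $0$.
We assume $u(0)=0$, since otherwise the order is zero. The function
\[
 b(t)=|t|^{p-1}t-\lambda t
\]
is strictly increasing on some interval $[-\tau_0,\tau_0]$. In graph
coordinates choose a small box $D=\{|x|<r_0,\ \psi(x)<y<y_0\}\subset\Om$,
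with bottom $\Gamma\subset\partial\Om$, on which $|u|\le\tau_0$. Then
$u\,b(u)\ge0$, and
\begin{equation}\label{eq:weak}
 \int_D\nabla u\cdot\nabla\zeta=-\int_\Gamma b(u)\,\zeta\,dS
\end{equation}
for all $\zeta\in H^1(D)$ vanishing near $\partial D\setminus\Gamma$. Since
$D$ is simply connected and Lipschitz, there is a holomorphic
$f=u+iv\in H^1(D)$. We need two remarks.

First, \emph{$u$ vanishes on no arc of $\Gamma$}. Otherwise its extension by
zero across the arc would be harmonic, by \eqref{eq:weak}, and $u$ would
vanish in $D$.

Second, for small $\alpha,t_0>0$, the cone
$K=\{te^{i\theta}:0<t\le t_0,\ |\theta-\frac\pi2|\le\alpha\}$ satisfies
$B_{c|X|}(X)\subset D$ for all $X\in K$ and some $c>0$. If $0<k<\ord_0u$,
the interior gradient estimate gives $|f'|\le C_k|X|^{k-1}$ in $K$. So $f$
has a limit at the vertex, which we make zero by adding a constant to $v$. Then
\begin{equation}\label{eq:cone}
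 |f(X)|\le C_k|X|^k\qquad(X\in K,\ 0<k<\ord_0u).
\end{equation}

\subsection{Conformal maps and the boundary equation}\label{sec:conformal}

A \emph{local conformal map} is a conformal map $\Phi$ of $B_R^+$ into $\Om$
that extends homeomorphically to the closure, fixes $0$, sends the diameter
into $\partial\Om$, and covers $\Om$ near $0$. A $C^1$ boundary is
$C^{1,\mathrm{DMO}}$ if $\psi'$ has Dini mean oscillation. This means that
the supremum $o_\psi(r)$ of its mean oscillations on intervals of radius $r$
satisfies $\int_0o_\psi(r)\,dr/r<\infty$. We quote three regularity results.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item On a $C^1$ boundary, $\arg\Phi'$ is continuous up to the diameter near
$0$. There $\Phi$ is absolutely continuous, and $dS=\rho\,dx$ with
$\rho=|\Phi'|$ \cite[Theorems 3.2 and 6.8]{Pom}. In our coordinates
$\arg\Phi'(0)=0$.
\item On a $C^{1,\mathrm{DMO}}$ boundary, $\Phi$ is $C^1$ up to the diameter
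near $0$, and $\Phi'\ne0$ there \cite{Vita}.
\item Let $\mathbf A$ be bounded and uniformly elliptic, and let $\mathbf A$
and $\mathbf g$ have Dini mean oscillation in a half-disk. An $H^1$ solution
of $\operatorname{div}(\mathbf A\nabla w-\mathbf g)=0$, with
$(\mathbf A\nabla w-\mathbf g)\cdot e_2=0$ on the diameter, is $C^1$ up to
the diameter \cite[Proposition 3.2]{DLK}.
\end{enumerate}
Two local conformal maps differ by a map that reflects conformally across
the diameter, so (R1) and (R2) do not depend on the choice of $\Phi$.

\begin{lemma}\label{lem:chart}
For a $C^1$ boundary, set $s(r)=r|\Phi'(ir)|$, $\Phi_r(z)=\Phi(rz)/s(r)$, and
$\rho_r=|\Phi_r'|$ on $\R$. As $r\to0$, we have $\Phi_r\to z$ locally
uniformly in $\overline\HH$, and $rs'/s\to1$. For all finite $Q$ and $L$,
$\rho_r^{\pm1}$ stays bounded in $L^Q(-L,L)$, and $\rho_r\rightharpoonup1$ in
$L^2(-L,L)$. In particular, $s(r)=r^{1+o(1)}$ and $|\Phi(z)|=|z|^{1+o(1)}$.
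\end{lemma}

\begin{proof}
By (R1), $\arg\Phi_r'\to0$ uniformly on half-disks, and $|\Phi_r'(i)|=1$.
Hence $\Phi_r'\to1$ locally uniformly in $\HH$, and
$rs'/s=1+\Rea(i\Phi_r''/\Phi_r')(i)\to1$. For small $r$ we have
$|\Phi_r'|^{\pm Q}\le2\Rea(\Phi_r')^{\pm Q}$ on $B_{2L}^+$, where $L\ge1$. The
right side is positive, harmonic and at most $2$ at $i$. Its integrals over
the segments $[-L,L]+iy$, $0<y\le L$, are therefore bounded. Fatou's lemma
gives the $L^Q$ bounds, and Morrey's inequality gives $\Phi_r\to z$. Thus
$\Phi_r'\rightharpoonup1$ on $\R$, while $\rho_r-\Phi_r'\to0$ in $L^2(-L,L)$.
\end{proof}

Put $F=f\circ\Phi=U+iV$. After reducing $R$, conformal invariance gives
$U\in H^1(B_R^+)$ and, weakly,
\begin{equation}\label{eq:flat}
 U_y=\rho\,b(U)\quad\text{on }(-R,R),\qquad\rho\in L^2(-R,R).
\end{equation}

\subsection{Local boundary estimates}

Let $\eta\ge0$ be a cutoff. Testing with $\eta^2u$, and with
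$\eta u/\sqrt{u^2+\eps^2}$ as $\eps\to0$, gives the Caccioppoli and Kato
inequalities
\begin{equation}\label{eq:kato}
 \int\eta^2|\nabla u|^2\le4\int u^2|\nabla\eta|^2,\qquad
 \int_\Gamma\eta\,|\partial_\nu u|\le-\int\nabla|u|\cdot\nabla\eta .
\end{equation}
They also hold for $U$ and for all rescalings. In particular, the even
extension of $|U|$ is subharmonic. The next three lemmas are routine.

\begin{lemma}\label{lem:neumann}
Let $F=U+iV$ be holomorphic in $B_2^+$, with $U\in H^1\cap L^\infty$ and
$U_y=g\in L^2$ on the diameter. Then $V_x=-g$ there, and
$[F]_{C^{1/2}(B_1^+)}\le C(\|U\|_\infty+\|g\|_2)$. If $g$ is H\"older
continuous, so is $F'$ on $\overline{B_1^+}$, with the corresponding bound.
\end{lemma}

\begin{proof}
Let $S(z)=\frac1\pi\int_{-2}^2g(t)\log(z-t)\,dt$. On the diameter,
$\partial_y\Rea S=g$ and $\Ima S(x)=\int_x^2g$. Hence $F-S$ extends to $B_2$
by reflection. Cauchy--Schwarz gives $|S'|\le C\|g\|_2y^{-1/2}$, which implies
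the $C^{1/2}$ bound. The last claim is Privalov's estimate for the Cauchy
integral $S'$.
\end{proof}

We use this to normalize $V(0)=0$, in agreement with \eqref{eq:cone}.

\begin{lemma}\label{lem:expansion}
Let $\gamma>0$ be a noninteger. Suppose that for each small $r$ there is a
harmonic $H_r$ in $B_r$ with $|U-H_r|\le Cr^\gamma$ in $B_r^+$. If all $H_r$
are even in $y$, or all are odd, then $U=P+O(|z|^\gamma)$ for a harmonic
polynomial $P$ of that parity and of degree less than $\gamma$.
\end{lemma}

\begin{proof}
This is Campanato's dyadic argument. Let $r_j=2^{-j}r_0$ and
$l=\lfloor\gamma\rfloor$. By symmetry, $G_j=H_{r_{j+1}}-H_{r_j}$ is
$O(r_j^\gamma)$ in $B_{r_{j+1}}$. Its Taylor polynomial $T_j$ of degree $l$
satisfies
\[
 |G_j-T_j|\le Cr_j^{\gamma-l-1}|z|^{l+1}\quad(|z|\le r_{j+2}),\qquad
 |T_j|\le Cr_j^{\gamma-l}|z|^l\quad(|z|\ge r_{j+2}).
\]
For $r_{J+2}<|z|\le r_{J+1}$ we have
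$U=H_{r_0}+\sum_{j<J}G_j+O(|z|^\gamma)$. Take for $P$ the Taylor polynomial of
$H_{r_0}$ plus $\sum_jT_j$, and sum the two geometric series.
\end{proof}

\begin{lemma}\label{lem:profile}
For $u$, and likewise for $U$, \textup{(P1)} implies \textup{(P2)} and \textup{(P3)}.
\end{lemma}

\begin{proof}
Let $u_r=r^{-k}u(r\,\cdot)$ on $\Om/r$. Then $w=u_r-P\to0$ uniformly on
bounded sets. By \eqref{eq:kato} and the local boundedness of $\nabla P$,
the flux $\partial_\nu w$ is locally bounded in $L^1$. Testing with $\eta^2w$ gives
\[
 \int\eta^2|\nabla w|^2\le4\int w^2|\nabla\eta|^2
 +2\int_{\partial(\Om/r)}\eta^2|w|\,|\partial_\nu w|\longrightarrow0 .
\]
The maps $(x,y)\mapsto(x,y+\psi(rx)/r)$ tend locally to the identity in
$C^1$, so (P2) and (P3) follow.
\end{proof}

The densities stated in the theorems are obtained by integrating $P^2$ in
polar coordinates.

\section{Nodal domains and boundary unique continuation}\label{sec:nodal}

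\subsection{Comparison with the Steklov spectrum}

\begin{proposition}\label{prop:nodal}
Under the hypotheses of Theorem~\ref{thm:main}, $d(u)\le N_S^<(\lambda)<\infty$.
\end{proposition}

\begin{proof}
Let $\Om_1,\dots,\Om_k$ be distinct nodal domains. Each
$u_i=u\mathbf 1_{\Om_i}$ is bounded and locally Lipschitz, with gradient
$\mathbf 1_{\Om_i}\nabla u$, so $u_i\in H^1(\Om)$. For $w=\sum c_iu_i$ put
$\zeta=\sum c_i^2u_i$. Then $\nabla u\cdot\nabla\zeta=|\nabla w|^2$ and
$u\zeta=w^2$. The second identity passes to the boundary, because the trace
is multiplicative on $H^1\cap L^\infty$. Testing \eqref{eq:problem} with
$\zeta$ gives
\[
 \int_\Om|\nabla w|^2\le\bigl(\lambda-\|u\|_\infty^{p-1}\bigr)\int_{\partial\Om}w^2 .
\]
In particular, $w$ has zero trace only if $w=0$. The min--max principle
\cite{GP} yields $\sigma_{k-1}<\lambda$. The Steklov spectrum is discrete, so
$N_S^<(\lambda)$ is finite.
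\end{proof}

\subsection{A logarithmic energy bound}

We return to the setting of Section~\ref{sec:coordinates}.

\begin{lemma}\label{lem:log}
There are a neighborhood $\mathcal O$ of $0$ and a constant $C$ such that
\[
 \int_{D\cap\mathcal O}\frac{|f'|^2}{|f|^2+\eps^2}\le C\log\frac1\eps
 \qquad(0<\eps<\tfrac12).
\]
\end{lemma}

\begin{proof}
Choose $x_-<0<x_+$ with $u\ne0$ at the two points $(x_\pm,\psi(x_\pm))$, and
choose $y_1\in(\max\psi,y_0)$. As $f$ has countably many zeros in $D$, we may
arrange that none lies on the lines $x=x_\pm$ or $y=y_1$. Then $|f|\ge c>0$
near the sides and top of the box $\{x_-<x<x_+,\ \psi(x)<y<y_1\}$. At the two
bottom corners this follows from $|f|\ge|u|$ and the continuity of $u$.
Smoothing the indicator of the box near these three sides gives a smooth
cutoff $\eta\ge0$ such that $\eta=1$ near $0$ and $|f|\ge c$ wherever
$\nabla\eta\ne0$ in $D$.

Put
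\[
 a=\sqrt{v^2+\eps^2},\qquad \phi=\arctan\frac ua,\qquad
 \Lambda=\arsinh\frac v\eps .
\]
The quotient $\phi/a$ is a smooth Lipschitz function of $(u,v)$. It has the
sign of $u$, and its $u$-derivative is $(|f|^2+\eps^2)^{-1}$. Test
\eqref{eq:weak} with $\zeta=\eta\phi/a$. Since $\nabla u\cdot\nabla v=0$ and
$b(u)\zeta\ge0$,
\[
 \int_D\frac{\eta\,|f'|^2}{|f|^2+\eps^2}\le-\int_D\frac\phi a\,\nabla u\cdot\nabla\eta .
\]
The field $T=(-\eta_y,\eta_x)$ is divergence free. The Cauchy--Riemann
equations give $\nabla u\cdot\nabla\eta=\nabla v\cdot T=a\nabla\Lambda\cdot T$.
The right side therefore equals
\[
 -\int_D\phi\,\nabla\Lambda\cdot T
 =\int_D\Lambda\,\nabla\phi\cdot T-\int_\Gamma\Lambda\phi\,T\cdot\nu\,dS .
\]
Here $|\phi|\le\pi/2$ and $|\Lambda|\le\log(1/\eps)+2|v|$. Where $T\ne0$ we
also have
\[
 |\nabla\phi|=\frac{|a\nabla u-u\nabla a|}{a^2+u^2}\le\frac{|f'|}{|f|}\le\frac{|f'|}c .
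\]
Since $v\in H^1(D)$, both integrals are $O(\log(1/\eps))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $\ord_0u=\infty$, so that \eqref{eq:cone} holds for every $k$.
Decrease $t_0$ so that $K\subset\mathcal O$ and $f$ has no zero on the outer
arc of $K$. Fix $k$, and for small $r$ put $\eps=r^k$ and
$w=\frac12\log(|f|^2+\eps^2)$. Then $|\nabla w|^2\le|f'|^2/(|f|^2+\eps^2)$.
On every ray of $K$, \eqref{eq:cone} and Cauchy--Schwarz give
\[
 k\log\frac1r-C_k'\le w(t_0e^{i\theta})-w(re^{i\theta})
 \le\Bigl(\log\frac{t_0}r\int_r^{t_0}|\nabla w(te^{i\theta})|^2\,t\,dt\Bigr)^{1/2}.
\]
Square, integrate in $\theta$, and apply Lemma~\ref{lem:log}:
\[
 2\alpha\Bigl(k\log\frac1r-C_k'\Bigr)^2\le Ck\,\log\frac{t_0}r\,\log\frac1r .
\]
Letting $r\to0$ yields $2\alpha k\le C$. Since $C$ does not depend on $k$,
this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
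The nodal bound is Proposition~\ref{prop:nodal}. As $\Om$ is connected, $u$
is a nontrivial local solution at every boundary point, and
Proposition~\ref{prop:local} applies.
\end{proof}

\section{Factorization at a boundary zero}\label{sec:factor}

From now on the boundary is $C^1$ near $0$.

\subsection{Boundary signs and the quadrant factor}

\begin{lemma}\label{lem:sign}
After reducing $R$, the function $U$ changes sign neither on $(0,R)$ nor on
$(-R,0)$.
\end{lemma}

\begin{proof}
Choose $R$ with $U(\pm R)\ne0$. By analyticity, $U$ has finitely many zeros
on the semicircle. Every component of $\{U\ne0\}$ in $\overline{B_R^+}$ meets
the semicircle. Otherwise the subharmonic extension of $|U|$ would have a
positive local maximum, and $U$ would be constant. So there are finitely
many components. If $U$ changed sign infinitely often on one side of $0$,
some pair of components would contain four points of the diameter in
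alternating order. Paths joining the first to the third and the second to
the fourth within these components would have to meet, which is impossible.
\end{proof}

\begin{proposition}\label{prop:factor}
After replacing $u$ by $-u$ if necessary, we have near $0$
\[
 F(z)=z^{n+1/2}h(z)E(z).
\]
Here $n\ge0$ is an integer, $h$ is holomorphic in a full disk with $h(0)>0$,
and $E$ is holomorphic and zero-free in $\HH$ with $-\pi/2\le\arg E\le0$.
\end{proposition}

\begin{proof}
We have $V(x)=-\int_0^x\rho\,b(U)$, and $U$ vanishes on no interval. By
Lemma~\ref{lem:sign}, $V\ne0$ and $xUV\le0$ for $0<|x|<R$. On this set there
is therefore a continuous function $\vartheta$, with values in $[-\pi/2,0]$,
that equals $\arg(F(x)/\sqrt x)$ modulo $\pi$. Here $\sqrt x=i\sqrt{|x|}$ for
$x<0$. Define
\[
 E(z)=\exp\Bigl(\frac1\pi\int_{-R}^R\frac{\vartheta(t)}{t-z}\,dt\Bigr).
\]
Then $\arg E$ is the Poisson integral of $\vartheta$, so it lies in
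$[-\pi/2,0]$. The Schwarz--Pick lemma for $E^2$ gives
\begin{equation}\label{eq:pick}
 \Bigl|\frac{E'}E\Bigr|\le\frac1{2y},\qquad\text{hence}\qquad
 \Bigl|\frac{E(rz)}{E(ir)}\Bigr|^{\pm2}\le\frac{1+|z|^2}y\quad(r>0).
\end{equation}
The second bound follows by integrating along a hyperbolic geodesic.

Near each point of the punctured diameter, the argument of
$\tilde h=\sqrt z\,F/E$ is continuous up to the diameter and is a multiple of
$\pi$ on it. Reflecting $\log\tilde h$ there extends $\tilde h$ to
$B_R\setminus\{0\}$. By \eqref{eq:pick}, $|\tilde h|\le C|F|(|z|/y)^{1/2}$ in
$B_R^+$. As $F(0)=0$, the means of $|\tilde h|$ over small circles tend to
zero. Its Laurent series thus contains only positive powers, and
$\tilde h=z^{n+1}h$ with $h(0)$ real and nonzero.
\end{proof}

\subsection{The growth rate and rescaled limits}

Define
\[
 M(r)=|F(ir)|,\qquad N(r)=\frac{rM'(r)}{M(r)},\qquad
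 \mu(r)=s(r)M(r)^{p-1}.
\]
Proposition~\ref{prop:factor} and \eqref{eq:pick} give
\begin{equation}\label{eq:window}
 n-Cr\le N(r)\le n+1+Cr .
\end{equation}
The rescalings $F_r=F(r\,\cdot)/M(r)=U_r+iV_r$ satisfy, locally uniformly on $\R$,
\begin{equation}\label{eq:scaled}
 \partial_yU_r=(1+o(1))\,\mu(r)\,\rho_r\,|U_r|^{p-1}U_r .
\end{equation}

\begin{lemma}\label{lem:bounds}
For each $L$ and all small $r$,
\[
 \|U_r\|_{L^\infty(B_L^+)}+\|F_r\|_{H^1(B_L^+)}
 +\mu(r)\int_{-L}^L\rho_r|U_r|^p\le C_L .
\]
Moreover,
$\ord_0u=\sup\{k:M(r)=O(r^k)\}=\sup\{k:\sup_{B_r^+}|U|=O(r^k)\}$. In particular,
\begin{equation}\label{eq:order}
 n\le\liminf_{r\to0}N(r)\le\ord_0u\le\limsup_{r\to0}N(r)\le n+1 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:factor} and \eqref{eq:pick},
$|F_r|\le C_Ly^{-1/2}$ on $B_L^+$. So $F_r$ is locally bounded in $L^1$.
Subharmonicity bounds $|U_r|$, and \eqref{eq:kato} bounds the other two terms.

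Thus $\sup_{B_r^+}|U|\le CM(r)$. Since $|\Phi(z)|=|z|^{1+o(1)}$, a bound
$\sup_{B_r^+}|U|=O(r^k)$ implies $\ord_0u\ge k$. Conversely, if
$0<k<\ord_0u$, then \eqref{eq:cone} at $\Phi(ir)\in K$ gives
$M(r)\le r^{k+o(1)}$.
\end{proof}

\begin{proposition}\label{prop:limits}
Let $r=r_j\to0$.
\begin{enumerate}
\item $N(r)\to n$ if and only if $\mu(r)\to0$.
\item $N(r)\to n+1$ if and only if $\mu(r)\to\infty$. In that case
$F_r\rightharpoonup-iz^{n+1}$ in every $H^1(B_L^+)$.
\item If $\mu(r)\to\mu_0<\infty$, a subsequence of $F_r$ converges locally
uniformly in $\overline\HH$ to a function $F_0=U_0+iV_0$, locally $H^1$, with
$\partial_yU_0=\mu_0|U_0|^{p-1}U_0$ on $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\mu(r)\to\mu_0\in[0,\infty]$ and
$F_r\rightharpoonup F_0$ locally in $H^1$. The traces then converge in
$L^2_{\rm loc}$, and $\rho_r\rightharpoonup1$. If $\mu_0<\infty$,
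\eqref{eq:scaled} and Lemma~\ref{lem:neumann} give (iii), with $V_0(0)=0$. If
$\mu_0=\infty$, Lemma~\ref{lem:bounds} gives $U_0=0$ on $\R$. In all cases
$F_0=z^{n+1/2}E_0$, with $|E_0(i)|=1$ and $-\pi/2\le\arg E_0\le0$, and
\[
 N(r)\to N_0=n+\tfrac12+\Rea\bigl(iE_0'(i)/E_0(i)\bigr).
\]
By the equality case of the Schwarz--Pick lemma, $N_0=n$ exactly when
$E_0^2=1/z$, that is, $F_0=z^n$. Likewise, $N_0=n+1$ exactly when $E_0^2=-z$,
that is, $F_0=-iz^{n+1}$.

If $\mu_0=0$, then $F_0$ is entire and real on $\R$. Outside a discrete set,
the bounded harmonic function $\arg E_0$ has boundary values $0$ for $x>0$
and $-\pi/2$ for $x<0$. Hence $F_0=z^n$. If $\mu_0=\infty$, then $F_0$ is
entire and imaginary on $\R$. The two values are exchanged, and
$F_0=-iz^{n+1}$. If $0<\mu_0<\infty$, neither function satisfies the boundary
condition in (iii). This proves (i) and (ii).
\end{proof}

\section{Subcritical boundary zeros}\label{sec:sub}

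\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let
\[
 S_r(z)=\frac1\pi\int_{-r}^r\rho(t)\,b(U(t))\log\frac{|z-t|}r\,dt .
\]
By \eqref{eq:flat}, $U-S_r$ has an even harmonic extension to $B_r$.
Cauchy--Schwarz and the $L^2$ bound for $\rho_r$ give
\begin{equation}\label{eq:potential}
 \sup_{B_r^+}|S_r|\le Cs(r)\sup_{B_r^+}|U|^p\le r^{1+pk+o(1)} .
\end{equation}
Note that $k<1+pk=k+\delta_*<k+1$. For a noninteger $\gamma\in(k,1+pk)$,
Lemma~\ref{lem:expansion} yields
$U=\sum_{j<\gamma}c_j\Rea z^j+O(|z|^\gamma)$. By Lemma~\ref{lem:bounds}, the
sum is nonzero and its lowest degree is $k$. So $k$ is an integer, and the
sum is the single term $A\Rea z^k$, where $A=\lim_{x\to0}U(x)/x^k$. The rest
of (i) follows from Lemma~\ref{lem:profile} and integration on the diameter.

Under (R2) we have $s(r)\le Cr$, and we now know that $|U|\le C|z|^k$. Thus
\eqref{eq:potential} holds with the bound $Cr^{1+pk}$, and we may take
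$\gamma=1+pk$. Substituting $\Phi^{-1}(X)=X/a_0+o(|X|)$ gives (P1) for $u$.
Lemma~\ref{lem:profile} completes the proof.
\end{proof}

\section{Critical boundary zeros}\label{sec:critical}

\subsection{Noninteger critical order}

The quantity $\mathcal W$ in the next proof plays the role of a Weiss energy
\cite{Weiss}. It comes from the area formula rather than a Pohozaev identity.

\begin{lemma}\label{lem:liouville}
Let $n<\kappa<n+1$. Let $F=U+iV$ be holomorphic in $\HH$, continuous and
locally $H^1$ up to $\R$, with $U_y=|U|^{p-1}U$ on $\R$. Suppose that
\[
 |F(z)|\le C|z|^\kappa,\qquad |F(it)|\ge ct^\kappa\quad(t>0),\qquad
 -\pi/2\le\arg(F/z^{n+1/2})\le0,
\]
where $c>0$. Then $U=P_+$.
\end{lemma}

\begin{proof}
Put $G(\zeta)=e^{-\kappa\zeta}F(e^\zeta)$ for $\zeta=t+i\theta$,
$0\le\theta\le\pi$. The hypotheses are invariant under
$F\mapsto r^{-\kappa}F(r\,\cdot)$. Two applications of
Lemma~\ref{lem:neumann} therefore show that $G$ and $G'$ are bounded and
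uniformly continuous in the closed strip. By the condition on the argument,
\[
 G(t)=\xi_+-i\omega_+,\qquad G(t+i\pi)=e^{-2i\beta}(\xi_-+i\omega_-),
 \qquad\xi_\pm(t),\ \omega_\pm(t)\ge0 .
\]
The boundary condition $V_x=-|U|^{p-1}U$ becomes
$\omega_\pm'=\xi_\pm^p-\kappa\omega_\pm$. Consequently
\[
 \xi_\pm\,\omega_\pm'\ge(\kappa\omega_\pm)^{1/p}\,\omega_\pm' .
\]
Apply the formula $\int|G'|^2=\frac12\oint\Ima(\overline G\,dG)$ to the
rectangle $t_1<t<t_2$. Each horizontal side contributes
$\int_{t_1}^{t_2}\bigl(\frac12(\xi_\pm\omega_\pm)'-\xi_\pm\omega_\pm'\bigr)dt$.
Hence
\begin{equation}\label{eq:area}
 \int_{t_1}^{t_2}\!\int_0^\pi|G'|^2\,d\theta\,dt\le\mathcal W(t_2)-\mathcal W(t_1),
\end{equation}
where
\[
 \mathcal W(t)=\frac12\int_0^\pi\Rea(\overline GG')\,d\theta
 +\sum_\pm\Bigl(\frac{\xi_\pm\omega_\pm}2
 -\frac{p\,(\kappa\omega_\pm)^{1+1/p}}{\kappa(p+1)}\Bigr).
\]
As $\mathcal W$ is bounded, $G'\in L^2$. By uniform continuity, $G'\to0$
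uniformly as $|t|\to\infty$.

Let $G_*$ be a limit point of $G$ at either end. It is nonzero by the lower
bound on $F(it)$. The corresponding limits $(\xi_\pm,\omega_\pm)$ both have
length $|G_*|$ and lie on the increasing curve $\xi^p=\kappa\omega$, so they
coincide. Then $\xi-i\omega=e^{-2i\beta}(\xi+i\omega)$ gives
$\omega=\xi\tan\beta$. Thus $\xi=a_\kappa$ and
$G_*=a_\kappa e^{-i\beta}/\cos\beta$. It follows that $\mathcal W$ has the
same limit at both ends. By \eqref{eq:area}, $G\equiv G_*$, and so $U=P_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By \eqref{eq:order}, $n<\kappa<n+1$. Lemma~\ref{lem:chart} gives
\[
 \frac{r\mu'(r)}{\mu(r)}=1-\frac{N(r)}\kappa+o(1).
\]
By Proposition~\ref{prop:limits}, there are $c,\mu_*,\mu^*>0$ such that, for
all small $r$,
\begin{align*}
 \mu(r)\le\mu_*&\ \Longrightarrow\ N(r)<\kappa-c\ \text{ and }\ \mu'(r)>0,\\
 \mu(r)\ge\mu^*&\ \Longrightarrow\ N(r)>\kappa+c\ \text{ and }\ \mu'(r)<0 .
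\end{align*}
Either alternative would persist as $r$ decreases, contradicting
\eqref{eq:order}. Thus $\mu_*<\mu<\mu^*$ for small $r$, which means that
$M(r)\asymp s(r)^\kappa$. Lemma~\ref{lem:neumann} and \eqref{eq:scaled} then
give $\sup_{B_r^+}|F|\le Cs(r)^\kappa$.

By Proposition~\ref{prop:limits}(iii), the family
$s(r)^{-\kappa}F(r\,\cdot)=\mu(r)^{-\kappa}F_r$ is precompact for locally
uniform convergence in $\overline\HH$. Since $s(tr)/s(r)\to t$, every limit
satisfies the hypotheses of Lemma~\ref{lem:liouville}. Hence
$s(r)^{-\kappa}U(r\,\cdot)\to P_+$. For $X=\Phi(z)$ and $r=|z|$, we have
$X/s(r)=z/r+o(1)$, and therefore
\[
 u(X)=s(r)^\kappa\bigl(P_+(z/r)+o(1)\bigr)=P_+(X)+o(|X|^\kappa).
\]
Lemma~\ref{lem:profile} shows that $u$ has profile $P_+$. If its sign was
changed in Proposition~\ref{prop:factor}, the original solution has profile $P_-$.
\end{proof}

\subsection{Integer critical order}

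\begin{proof}[Proof of Theorem~\ref{thm:int}]
By (R2), $s(r)\asymp r$, so $\mu(r)\asymp(M(r)/r^\kappa)^{p-1}$. Suppose that
$\ord_0u=\kappa$. By \eqref{eq:order}, $\kappa$ is $n$ or $n+1$.

If $\kappa=n$, integrating \eqref{eq:window} gives $M(r)\le Cr^\kappa$. Then
$\mu$ is bounded away from zero, and Proposition~\ref{prop:limits}(i) gives
$\liminf N>\kappa$. If $\kappa=n+1$, we get $M(r)\ge cr^\kappa$. Then $\mu$
is bounded, and Proposition~\ref{prop:limits}(ii) gives $\limsup N<\kappa$.
Both conclusions contradict \eqref{eq:order}.
\end{proof}

\section{Supercritical vanishing order}\label{sec:super}

One comparison estimate gives both the order and the exact limit of the
trace. As in \cite{LTY}, we use the harmonic polynomial $Y(z)=x^2-y^2+3y$. On
the unit upper semicircle $Y\ge1$, and on the diameter $Y\ge0$ and $Y_y=3$.

\begin{lemma}\label{lem:comparison}
Consider a half-disk in $B_R^+$ with center $x_0\in\R$, radius $\varrho$ and
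diameter $I$. Let $W$ be a harmonic polynomial with $W\ge U$ on the
semicircle and $W\ge\tau:=W(x_0)$ on $I$, where $|\tau|\le\tau_0$. Then
\[
 U(x_0)\le\tau+C\varrho^{1/2}\|g\|_{L^2(I)},\qquad
 g=\bigl(W_y-\rho\,b(\tau)\bigr)^+ .
\]
\end{lemma}

\begin{proof}
At points of $I$ where $U>W$ we have $b(U)\ge b(\tau)$, so $(U-W)_y\ge-g$.
By Kato's inequality, the even extension $w$ of $(U-W)^+$ satisfies
$-\Delta w\le2g\,dx|_I$ in the disk. It vanishes on the circle. Hence
$w(x_0)\le\frac1\pi\int_Ig\log(\varrho/|x-x_0|)\,dx$, and Cauchy--Schwarz applies.
\end{proof}

\subsection{Integer order and the boundary trace}

\begin{proof}[Proof of Theorem~\ref{thm:super}\textup{(i)}]
Since $m>\kappa$, Lemma~\ref{lem:bounds} gives $\mu(r)\to\infty$. By
Proposition~\ref{prop:limits} and \eqref{eq:order}, we have $m=n+1$,
$M(r)=r^{m+o(1)}$ and $F_r\rightharpoonup-iz^m$. Also $\ell>m$, because
$(1-p)m>1$.

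Fix $0<\eps<m-1$, and define $\tau>0$ by $b(\tau)=r^{m-1-\eps}$. Apply
Lemma~\ref{lem:comparison} with $x_0=\pm r$, $\varrho=r$ and
\[
 W=\tau+C_0M(r)\,Y\bigl((z-x_0)/r\bigr),
\]
where $C_0$ is such that $|U|\le C_0M(r)$ in $B_{2r}^+$. For small $r$ we have
$g\le3C_0M(r)/r\le1$, and $g(rx)=0$ unless $\rho_r(x)<r^{\eps/2}$. By the
$L^Q$ bounds for $1/\rho_r$, this set has measure $O(r^j)$ in $(-2,2)$ for
every $j$. Hence $U(\pm r)\le Cr^{\ell-\eps/p}$, and the same holds for $-U$. Thus
\begin{equation}\label{eq:trace}
 |U(x)|\le C_\gamma|x|^\gamma\qquad\text{for every }\gamma<\ell .
\end{equation}

Let $H_r$ be the bounded harmonic function in $B_r^+$ that equals $U$ on the
semicircle and $0$ on the diameter, extended oddly. By \eqref{eq:trace} and
the maximum principle, $|U-H_r|\le Cr^\gamma$. For
$m<\gamma<\min\{\ell,m+1\}$, Lemmas~\ref{lem:expansion} and~\ref{lem:bounds}
give $U=A\Ima z^m+O(|z|^\gamma)$ with a unique $A\ne0$.
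Lemma~\ref{lem:profile} gives the profile.

By \eqref{eq:trace} and Lemma~\ref{lem:chart},
$\ell\le\ord_0^{\partial,\infty}u\le\ord_0^\partial u$. For the reverse
inequality, note that $|V_r|$ increases on $(0,1)$ and tends to $x^m$ in
$L^2(0,1)$. So $|V(r)|\ge cM(r)$. The arc $\Phi([0,r])$ starts at $0$ and has
length at most $Cs(r)$. If $0<\gamma<\ord_0^\partial u$, H\"older's inequality gives
\[
 cM(r)\le|V(r)|\le\int_{\Phi([0,r])}|u|^p\,dS\le Cs(r)^{1+p\gamma}.
\]
Therefore $m\ge1+p\gamma$, that is, $\gamma\le\ell$.
\end{proof}

\subsection{Exact trace and flux asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:super}\textup{(ii)}]
The profile of $u$ follows from (i), the relation
$\Phi^{-1}(X)=X/a_0+o(|X|)$, and Lemma~\ref{lem:profile}.

By Lemma~\ref{lem:neumann} and (R2), $b(u)$ is H\"older continuous on
$\Gamma$ near $0$. The function $u(x,y+\psi(x))$ solves the problem in (R3) with
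\[
 \mathbf A=\begin{pmatrix}1&-\psi'\\-\psi'&1+\psi'^2\end{pmatrix},\qquad
 \mathbf g=\Bigl(0,\ \sqrt{1+\psi'^2}\;b\bigl(u(x,\psi(x))\bigr)\Bigr).
\]
Both have Dini mean oscillation. So $u$ is $C^1$ up to the boundary, and
$-\partial_\nu u=b(u)$ pointwise.

Fix $L$ and $0<\delta<1$. For $|x|\le L$, apply Lemma~\ref{lem:comparison}
with $x_0=rx$, $\varrho=\delta r$ and
\[
 W=A\Ima z^m+\tau+\delta^2r^m\,Y\bigl((z-x_0)/\varrho\bigr),\qquad
 a_0\,b(\tau)=r^{m-1}\bigl(mAx^{m-1}+C_1\delta\bigr).
\]
Since $\tau=O(r^\ell)=o(r^m)$, part (i) gives $W\ge U$ on the semicircle for
small $r$. On the diameter, $W_y\le r^{m-1}(mAx^{m-1}+C_L\delta)$ and
$\rho=a_0+o(1)$. With $C_1=C_L+1$ we get $g=0$ for small $r$, and so
$b(U(rx))\le b(\tau)$. Apply this also to $-U$, and let $\delta\to0$. We obtain
\[
 r^{1-m}\,b(U(rx))\to mAx^{m-1}/a_0\qquad\text{uniformly for }|x|\le L .
\]
Finally, $\Phi^{-1}(t+i\psi(t))=t/a_0+o(t)$. Hence
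$r^{1-m}b(u)\to mBx^{m-1}$ at $(rx,\psi(rx))$, locally uniformly. Because
$-\partial_\nu u=b(u)=(1+o(1))|u|^{p-1}u$ and $p\ell=m-1$, all three limits follow.
\end{proof}

\end{document}
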